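\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\subjclass[2020]{35B25, 35Q30, 76D05, 76D10}
\keywords{vanishing viscosity limit, Navier-Stokes equations, Euler equations,
Navier boundary conditions, conormal derivatives}

\begin{document}

\title[Vanishing viscosity with generalized Navier boundary conditions]
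{The vanishing viscosity limit with generalized Navier boundary conditions by
energy estimates alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gie and Kelliher on the convergence of
Navier-Stokes solutions with generalized Navier boundary conditions to the
Euler solution, in a bounded domain of $\R^3$, as the viscosity $\eps$ tends to
zero. The original proof combines a boundary layer corrector with the uniform
regularity theorem of Masmoudi and Rousset. We use neither, and we need no
uniform Lipschitz bound. Instead, we repeat the energy estimate for the
difference of the two velocities after taking up to three Lie derivatives
tangent to the boundary. This recovers the rate $\eps^{3/4}$ in the energy norm.
It also improves the uniform rates to $\eps^{1/2}$ up to the boundary and
$\eps^{3/4}$ in the interior, for as long as the Euler solution stays regular.
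\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\Omega \subset \R^3$ be a bounded domain with boundary $\Gamma$
and outward unit normal $\n$. A fluid in $\Omega$ with viscosity $\eps > 0$,
driven by a force $f$, obeys the Navier-Stokes equations,
\begin{equation}\label{e:NS}
  \pa_t u^\eps - \eps \Delta u^\eps + u^\eps \cdot \nabla u^\eps
  + \nabla p^\eps = f,
  \qquad \dv u^\eps = 0, \qquad u^\eps|_{t=0} = u_0 .
\end{equation}
We compare $u^\eps$ with the solution of the Euler equations for the same data,
\begin{equation}\label{e:Euler}
  \pa_t u^0 + u^0 \cdot \nabla u^0 + \nabla p^0 = f,
  \quad \dv u^0 = 0, \quad u^0 \cdot \n|_\Gamma = 0, \quad u^0|_{t=0} = u_0 .
\end{equation}
Following Gie and Kelliher \cite{GK}, we supplement \eqref{e:NS} with the
generalized Navier boundary conditions,
\begin{equation}\label{e:BC}
  u^\eps \cdot \n = 0, \qquad
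  [\mathbf{S}(u^\eps) \n]_{\tan} + \A u^\eps = 0 \quad \text{on } \Gamma .
\end{equation}
Here $\mathbf{S}(u)$ is the symmetric part of $\nabla u$, and $\A$ is a field of
linear maps of the tangent planes, with no condition of sign or symmetry.
Navier's friction law is the case $\A = \alpha I$. The shape operator gives the
condition $\curl u^\eps \times \n = 0$.

Write $\Gamma_a$ for the set of points of $\Omega$ within distance $a$ of
$\Gamma$, and let
\[
  H = \{ v \in L^2(\Omega)^3 \colon \dv v = 0,\ v \cdot \n = 0
  \text{ on } \Gamma \}.
\]
We prove the following.

\begin{theorem}\label{T:Main}
Let $m \ge 5$, and assume that
\[
  \Gamma \in C^{m+2}, \quad \A \in C^m(\Gamma), \quad
  u_0 \in H \cap H^m(\Omega), \quad
  f \in C^\infty([0,\infty) \times \overline{\Omega}).
\]
Let $T$ be any time such that $u^0 \in C([0,T]; H^m(\Omega))$, and let $u^\eps$
be any weak solution of \eqref{e:NS}, \eqref{e:BC}. Then for $0 < \eps \le 1$,
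\begin{equation}\label{e:Energy}
  \norm{u^\eps - u^0}_{L^\infty(0,T;L^2(\Omega))} \le \kappa \eps^{\frac34},
  \qquad
  \norm{u^\eps - u^0}_{L^2(0,T;H^1(\Omega))} \le \kappa \eps^{\frac14}.
\end{equation}
If $m \ge 6$, there is $\eps_0 > 0$ such that for $\eps \le \eps_0$ the weak
solution is unique on $[0,T]$ and, for every $a > 0$,
\begin{equation}\label{e:Uniform}
  \norm{u^\eps - u^0}_{L^\infty([0,T] \times \Omega)} \le \kappa \eps^{\frac12},
  \qquad
  \norm{u^\eps - u^0}_{L^\infty([0,T] \times (\Omega \setminus \Gamma_a))}
  \le \kappa_a \eps^{\frac34}.
\end{equation}
The constants $\kappa$ and $\eps_0$ depend only on $\Omega$, $T$, $u_0$, $f$,
and $\overline{\alpha} = \norm{\A}_{C^m(\Gamma)}$, while $\kappa_a$ depends also
on $a$.
\end{theorem}

\begin{remark}
Theorem \ref{T:Main} contains the main result, Theorem 1.1, of \cite{GK}. The
bounds \eqref{e:Energy} are the same. In place of \eqref{e:Uniform}, that
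theorem has the smaller exponents $\frac38 - \frac{3}{8(m-1)}$ on $\Gamma_a$ and
$\frac34 - \frac{9}{8m}$ off $\Gamma_a$. It also assumes for this part that
$m > 6$, that $f = 0$, and that $T$ is within the existence time supplied by
\cite{MR}. The exponent $\frac12$ is the one that \cite{GK} predicts to be
optimal.
\end{remark}

Convergence in $L^2$ in three dimensions is due to Iftimie and Planas \cite{IP}.
Iftimie and Sueur \cite{IS} obtained \eqref{e:Energy} by solving a linear
Prandtl-type system, and \cite{GK} replaced its solution by an explicit
corrector. Xiao and Xin \cite{XX} then observed that a direct energy estimate
and a trace inequality make the corrector unnecessary; see also \cite{BS}. Our
proof of \eqref{e:Energy} is their argument,\footnote{Faster rates are stated in
the arXiv version of \cite{XX}, on the basis of the bound
$\norm{v}_{L^1(\Gamma)} \le C \norm{v}_{H^s(\Omega)}$ for all $s > 0$. That
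bound fails for $s < \frac12$, and we do not use it.} written for weak
solutions.

The difficulty lies in uniform convergence. Masmoudi and Rousset \cite{MR}
proved it, without a rate, from bounds on $u^\eps$ in conormal Sobolev spaces
and in $W^{1,\infty}$ that are independent of $\eps$. Their long proof includes
separate estimates for the velocity, its normal derivative and the pressure, and
a pointwise estimate based on the fundamental solution of an approximate
equation. Aydin and Kukavica \cite{AK} have lowered the regularity required in a
half-space. The uniform rates of \cite{GK} and \cite{XX} are obtained by
interpolating against the theorem of \cite{MR}. Wang, Xin, and Zang \cite{WXZ}
reached the rate $\eps^{1/2}$ for the condition $\curl u^\eps \times \n = 0$ by
combining that theorem with a boundary layer expansion; see also \cite{WWX}.

We take a shorter route, which is to estimate $w = u^\eps - u^0$ and never
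$u^\eps$ itself. Lie derivatives along fields tangent to $\Gamma$ preserve the
space $H$, so the computation that proves \eqref{e:Energy} also applies to the
conormal derivatives of $w$. They should therefore have size $\eps^{3/4}$ in
$L^2$, and their gradients should have size $\eps^{1/4}$. The anisotropic Agmon
inequality then gives $w$ the size $(\eps^{3/4} \eps^{1/4})^{1/2} = \eps^{1/2}$
in $L^\infty$. This is just small enough for the viscosity to absorb
$w \cdot \nabla w$. No pointwise bound on $\nabla u^\eps$ is needed, and the
proof comes down to the two differential inequalities \eqref{e:ODE2} and
\eqref{e:ODE3}. We quote only Sobolev and trace inequalities, div-curl
regularity, and classical existence theory. We do rely on the regularity of
$u^0$, and we do not recover the Lipschitz bound of \cite{MR}.

Several of the tools are borrowed. Lindblad \cite{Li1, Li2} used Lie derivatives
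that preserve incompressibility and almost commute with the projection, in free
boundary problems. Subtracting a zero-order term from the vorticity to make its
boundary condition homogeneous follows \cite{MR}. The identity
\eqref{e:Transport} and an energy like that of Section \ref{S:Normal} appear in
\cite{XX}. The product estimates are of the kind used for anisotropic viscosity
in \cite{CDGG}, and conormal estimates for the remainder of a boundary layer
expansion appear in \cite{LSZ}. Our contribution is to close such estimates on
the uncorrected difference.

Section \ref{S:Exist} rewrites the boundary conditions and states the existence
theorems. We prove \eqref{e:Energy} in Section \ref{S:Energy}. Section
\ref{S:Conormal} estimates each term of the equation for $w$ in conormal norms,
and Section \ref{S:Uniform} deduces \eqref{e:Uniform}. The anisotropic
inequalities are proved in Appendix \ref{A:Agmon}, and the standard facts at
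fixed viscosity in Appendix \ref{A:Lemmas}.

\section{Existence and uniqueness theorems}\label{S:Exist}

\noindent We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and
norm of $L^2(\Omega)$, and $P$ for the orthogonal projection onto $H$. Its
kernel consists of the gradients. We set $V = H \cap H^1(\Omega)$. The positive
constants $c$ and $C$ depend only on $\Omega$, $T$, $u_0$, $f$, and
$\overline{\alpha}$, and $X \lesssim Y$ means $X \le CY$. We always assume
$\eps \le 1$.

Green's formula reads
\begin{equation}\label{e:Green}
  (h, \curl v) = (\curl h, v) + \int_\Gamma (h \times \n) \cdot v .
\end{equation}
In particular, $\curl h \in H$ whenever $h \in H^1$ and $h \times \n = 0$.
Combining \eqref{e:Green} with the trace inequality
$\norm{v}_{L^2(\Gamma)}^2 \lesssim \norm{v} \norm{v}_{H^1}$ gives
\begin{equation}\label{e:Key}
  |(h, \curl v)| \lesssim \norm{h}_{H^1} \norm{v}^{\frac12}
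  \norm{v}_{H^1}^{\frac12}.
\end{equation}
This inequality is the source of the exponent $\frac34$.

Let $\mathcal{S} \tau = \pa_\tau \n$ be the shape operator. If $v \cdot \n = 0$
on $\Gamma$ and $\tau$ is tangent, then
\[
  2 \mathbf{S}(v) \n \cdot \tau - (\curl v \times \n) \cdot \tau
  = 2 \pa_\tau v \cdot \n = -2 \mathcal{S} v \cdot \tau .
\]
Define $Kv = 2 \n \times (\mathcal{S} - \A) [v]_{\tan}$ on $\Gamma$, and extend
$K$ to a matrix field with
$\norm{K}_{C^m(\overline{\Omega})} \lesssim 1$. Then
\[
  2 [\mathbf{S}(v) \n]_{\tan} + 2 \A v = Bv \times \n,
  \qquad \text{where } Bv := \curl v - Kv .
\]
The boundary conditions \eqref{e:BC} are thus built into the spaces
\[
  V^s = \{ v \in H \cap H^s(\Omega) \colon Bv \times \n = 0
  \text{ on } \Gamma \}, \qquad s \ge 2,
\]
on which the Stokes operator is
\begin{equation}\label{e:Stokes}
  Av := -P \Delta v = \curl Bv + P \curl (Kv).
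\end{equation}

The bilinear form of the problem is
$\fa(v,\varphi) = 2 (\mathbf{S}(v), \mathbf{S}(\varphi))
+ 2 \int_\Gamma \A v \cdot \varphi$, for $v, \varphi \in V$. When $v \in H^2$,
it equals $-(\Delta v, \varphi) + \int_\Gamma (Bv \times \n) \cdot \varphi$. By
\eqref{e:Green} and density, then,
\begin{equation}\label{e:Form}
  \fa(v,\varphi) = (Bv, \curl \varphi) + (\curl (Kv), \varphi)
  = (Bv, B\varphi) + (Rv, \varphi),
\end{equation}
where $Rv = K^{\intercal} Bv + \curl (Kv)$ is of first order. Lemma
\ref{L:DivCurl} gives, for $v \in V$,
\begin{equation}\label{e:Coercive}
  \norm{v}_{H^1} \lesssim \norm{\curl v} + \norm{v}
  \lesssim \norm{Bv} + \norm{v},
  \qquad
  \fa(v,v) \ge c \norm{v}_{H^1}^2 - C \norm{v}^2 .
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{e:NS}, \eqref{e:BC} is a field
$u \in C_w([0,T];H) \cap L^2(0,T;V)$ with $u(0) = u_0$ such that, for all
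$t \in [0,T]$ and $v \in C^1([0,T];V)$,
\begin{align}
  (u,v) \Big|_0^t &= \int_0^t \big[ (u, \pa_t v) - \eps \fa(u,v)
    - (u \cdot \nabla u, v) + (f,v) \big], \label{e:Weak} \\
  \tfrac12 \norm{u}^2 \Big|_0^t &\le \int_0^t
    \big[ - \eps \fa(u,u) + (f,u) \big]. \label{e:Leray}
\end{align}
\end{definition}

These are the usual Leray-Hopf solutions, which the Galerkin method produces
because of \eqref{e:Coercive}; see \cite{IS, GK}. The inequality \eqref{e:Leray}
is what justifies the energy estimates, in those papers as here.

\begin{theorem}[Temam \cite{Temam}]
For data as in Theorem \ref{T:Main}, there is $T > 0$ such that \eqref{e:Euler}
has a unique solution $u^0 \in C([0,T]; H \cap H^m(\Omega))$.
\end{theorem}

The equation then gives $u^0 \in C^1([0,T]; H^{m-1}(\Omega))$. We also need
local strong solutions at fixed viscosity. The next statement, proved in
Appendix \ref{A:Lemmas}, asserts no uniformity in $\eps$.

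\begin{theorem}\label{T:Local}
Let $m \ge 6$, $\eps > 0$, and $v_0 \in V^3$. The problem
\[
  \pa_t u + \eps Au + P(u \cdot \nabla u) = Pf, \qquad u(0) = v_0,
\]
has a solution in
$C([0,T^*);V^3) \cap C^1([0,T^*);V) \cap C^1((0,T^*);V^5)$ for some
$T^* \in (0,\infty]$. If $T^* < \infty$, then $\norm{u(t)}_{L^\infty}$ is
unbounded on $[0,T^*)$.
\end{theorem}

\section{Convergence in the energy norm}\label{S:Energy}

\subsection{Error analysis}
Let $u^\eps$ be a weak solution, let $v \in C^1([0,T];V)$, and set
$z = u^\eps - v$. Subtract \eqref{e:Weak} from \eqref{e:Leray}, and add
$\frac12 \norm{v}^2 \big|_0^t = \int_0^t (\pa_t v, v)$. Since
$(u^\eps \cdot \nabla u^\eps, v) = -(u^\eps \cdot \nabla v, z)$, we obtain the
relative energy inequality,
\begin{equation}\label{e:Relative}
  \tfrac12 \norm{z}^2 \Big|_0^t + \eps \int_0^t \fa(z,z)
  \le - \int_0^t \big[ (z \cdot \nabla v, z)
  + (\pa_t v + v \cdot \nabla v - f, z) + \eps \fa(v,z) \big].
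\end{equation}

\subsection{Proof of convergence}
Take $v = u^0$, so that $z(0) = 0$. The first term on the right of
\eqref{e:Relative} is bounded by $C \norm{z}^2$, and the second vanishes by
\eqref{e:Euler}. For the third, \eqref{e:Form}, \eqref{e:Key}, and Young's
inequality give, for any $\eta > 0$,
\[
  \eps |\fa(u^0,z)| \le C \eps \norm{z}^{\frac12} \norm{z}_{H^1}^{\frac12}
  \le \eta \eps \norm{z}_{H^1}^2 + \norm{z}^2 + C_\eta \eps^{\frac32}.
\]
Choosing $\eta$ small and using \eqref{e:Coercive}, we find that
\[
  \norm{z(t)}^2 + c \eps \int_0^t \norm{z}_{H^1}^2
  \le C \eps^{\frac32} + C \int_0^t \norm{z}^2 .
\]
Gronwall's inequality now yields \eqref{e:Energy}. \qed

\section{Conormal estimates}\label{S:Conormal}

\noindent From now on $m \ge 6$, so that $u^0 \in C([0,T];C^4(\overline\Omega))$.
We identify a vector field $Z$ with the operator $Z \cdot \nabla$.

Let $\rho \in C^8(\overline{\Omega})$ be positive in $\Omega$ and equal to the
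distance to $\Gamma$ near $\Gamma$. Set $\nu = \nabla \rho$ and
$\pa_\nu = \nu \cdot \nabla$. The six fields
\[
  (Z_1, Z_2, Z_3) = \nu \times \nabla, \qquad (Z_4, Z_5, Z_6) = \rho \nabla
\]
are tangent to $\Gamma$. Since
$|\nu|^2 \nabla = \nu \pa_\nu - \nu \times (\nu \times \nabla)$, and $|\nu| = 1$
near $\Gamma$, there are vector fields $c_j \in C^7(\overline{\Omega})$ with
\begin{equation}\label{e:Split}
  \nabla = \nu \, \pa_\nu + \sum_j c_j Z_j .
\end{equation}
If $Z \in C^r(\overline{\Omega})$ is tangent to $\Gamma$, with $1 \le r \le 7$,
then $Z \cdot \nu = b \rho$ for some $b \in C^{r-1}$. By \eqref{e:Split}, $Z$ is
therefore a combination of the $Z_j$ with $C^{r-1}$ coefficients. This applies
to $u^0$ and to the commutators $[Z_i,Z_j]$.

For a word $I = (i_1, \dots, i_l)$, write $|I| = l$ and
$Z^I = Z_{i_1} \cdots Z_{i_l}$. For $k \le 3$, the conormal norms are
\[
  \norm{g}_k^2 = \sum_{|I| \le k} \norm{Z^I g}^2, \qquad
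  \norm{g}_{k,1} = \norm{g}_k + \norm{\nabla g}_k .
\]
Each $[Z_j, \pa_i]$ is a first-order operator. Hence, exchanging the order of
$\nabla$ and $Z^I$ in the second norm gives an equivalent norm.

\subsection{Lie derivatives}
For a field $Z \in C^2(\overline{\Omega})$ tangent to $\Gamma$, define
\begin{alignat*}{2}
  D_Z v &= Z \cdot \nabla v - v \cdot \nabla Z + (\dv Z) v
    &&= \curl (v \times Z) + (\dv v) Z, \\
  L_Z h &= Z \cdot \nabla h + \textstyle\sum_i h_i \nabla (Z \cdot e_i)
    &&= \curl h \times Z + \nabla (Z \cdot h).
\end{alignat*}
These are the Lie derivatives of two-forms and of one-forms. We write $D_j$ and
$L_j$ when $Z = Z_j$, and $D^I$ and $L^I$ for their products. Both $D_j$ and
$L_j$ differ from $Z_j$ by multiplication by a $C^6$ matrix. By induction on
$k$, it follows that
\begin{equation}\label{e:Equivalent}
  \norm{v}_k \simeq \sum_{|I| \le k} \norm{D^I v}, \qquad
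  \norm{v}_{k,1} \simeq \sum_{|I| \le k} \norm{D^I v}_{H^1}.
\end{equation}

\begin{lemma}\label{L:Lie}
The following hold.
\begin{enumerate}
\item $D_Z$ maps $V$ into $H$.
\item If $h \in H^2$, then $D_Z \curl h = \curl L_Z h$. If also
  $h \times \n = 0$, then $L_Z h \times \n = 0$.
\item $\norm{Pv}_k \lesssim \norm{v}_k$ for $v \in H^k$ and $k \le 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $v \in V$ we have $D_Z v = \curl (v \times Z)$, and $v \times Z$ is
normal to $\Gamma$.

(2) Both sides equal $\curl (\curl h \times Z)$. Suppose $h$ is normal to
$\Gamma$. Then $\curl h$ is tangent, so $\curl h \times Z$ is normal. Also,
$Z \cdot h$ vanishes on $\Gamma$, so its gradient is normal.

(3) Let $M_j$ be the matrix $D_j - L_j$. The field $v - Pv$ is a gradient, and
$L_j$ maps gradients to gradients. Together with (1), this gives
\[
  D_j Pv = P D_j Pv = P L_j v + P M_j Pv .
\]
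The claim holds for $k = 0$. If it holds for $k$, then
\[
  \norm{Pv}_{k+1} \lesssim \norm{Pv}_k + \sum_j \norm{D_j Pv}_k
  \lesssim \norm{v}_{k+1}. \qedhere
\]
\end{proof}

Part (3) takes the place of all estimates on the pressure.

\subsection{Bounds on the linear terms}
For a weight $\lambda \in (0,1]$, set
\[
  \ip{v,h}_k = \sum_{|I| \le k} \lambda^{|I|} (D^I v, D^I h).
\]
The next lemma fixes $\lambda$, after which $\ip{v,v}_k \simeq \norm{v}_k^2$.

\begin{lemma}\label{L:Linear}
There is $\lambda \ge c$ with the following property. Let $k \le 3$,
$t \in [0,T]$, and $u \in V^5$. Set $w = u - u^0(t)$ and
$\Theta = \norm{w}_k \norm{w}_{k,1}$. Then
\begin{gather}
  \ip{Au, w}_k \ge c \norm{w}_{k,1}^2 - C \big( \Theta + \Theta^{\frac12} \big),
    \label{e:Viscous} \\
  \big| \ip{P(u^0 \cdot \nabla w + w \cdot \nabla u^0), w}_k \big|
    \lesssim \norm{w}_k^2 . \label{e:Convective}
\end{gather}
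\end{lemma}

\begin{proof}
Let $|I| \le k$. We treat the two terms of \eqref{e:Stokes} in turn, noting that
$\norm{w}_k^2 \le \Theta$. By Lemma \ref{L:Lie}(3),
\[
  |(D^I P \curl (Ku), D^I w)| \lesssim (1 + \norm{w}_{k,1}) \norm{w}_k
  \le \Theta^{\frac12} + \Theta .
\]
By Lemma \ref{L:Lie}(2), $D^I \curl Bu = \curl L^I Bu$ and
$L^I Bu \times \n = 0$. So \eqref{e:Green} produces no boundary term:
\[
  (D^I \curl Bu, D^I w) = (L^I Bw, \curl D^I w) + (L^I Bu^0, \curl D^I w).
\]
Since $\norm{L^I Bu^0}_{H^1} \lesssim \norm{u^0}_{H^5}$, the last term is at most
$C \Theta^{1/2}$ in absolute value, by \eqref{e:Key}. The operators $L^I B$ and
$\curl D^I$ have the same leading part, $Z^I \curl$, and so
\[
  \norm{L^I Bw - \curl D^I w} \lesssim \norm{w}_k
  + \sum_{|J| < |I|} \norm{D^J w}_{H^1}.
\]
Finally, $D^I w \in V$ by Lemma \ref{L:Lie}(1), so \eqref{e:Coercive} applies to
it. With $E_j = \sum_{|I| = j} \norm{D^I w}_{H^1}^2$, Young's inequality now
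gives
\[
  \sum_{|I| = j} (D^I Au, D^I w) \ge c E_j - C \sum_{i < j} E_i
  - C \big( \Theta + \Theta^{\frac12} \big),
\]
with constants independent of $\lambda$. Multiply by $\lambda^j$ and sum over
$j \le k$. The coefficient of $E_i$ is at least $(c - 3C\lambda) \lambda^i$.
Fixing $\lambda$ small and using \eqref{e:Equivalent} proves \eqref{e:Viscous}.

For \eqref{e:Convective}, Lemma \ref{L:Lie}(1) with $Z = u^0$ shows that
\begin{equation}\label{e:Transport}
  P(u^0 \cdot \nabla w + w \cdot \nabla u^0)
  = D_{u^0} w + 2 P(w \cdot \nabla u^0).
\end{equation}
The last term has $\norm{\cdot}_k$-norm at most $C \norm{w}_k$, by Lemma
\ref{L:Lie}(3). Since $u^0$ and the $[Z_i,Z_j]$ are combinations of the $Z_j$
with $C^3$ coefficients, and $\nabla u^0 \in C^3$,
\[
  \norm{D^I D_{u^0} w - u^0 \cdot \nabla D^I w} \lesssim \norm{w}_k .
\]
It remains only to note that $(u^0 \cdot \nabla D^I w, D^I w) = 0$.
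\end{proof}

\subsection{Bounds on the nonlinear term}

\begin{lemma}\label{L:Nonlinear}
For $w \in H \cap H^4(\Omega)$,
\begin{align}
  \norm{w \cdot \nabla w}_2 &\lesssim \norm{w}_3 \norm{w}_{2,1},
    \label{e:NL2} \\
  \norm{w \cdot \nabla w}_3 &\lesssim
    \big( \norm{w}_2 \norm{w}_{2,1} \big)^{\frac12} \norm{w}_{3,1}
    + \big( \norm{w}_3 \norm{w}_{3,1} \big)^{\frac12} \norm{w}_{2,1}.
    \label{e:NL3}
\end{align}
\end{lemma}

\begin{proof}
To obtain \eqref{e:NL3}, apply the product estimate \eqref{e:Product} to each of
$w_i \, \pa_i w$, $\ w_i \, Z_j \pa_i w$, and $Z_j w_i \, \pa_i w$, with $g$ the
first factor.

For \eqref{e:NL2}, we use \eqref{e:Split} twice:
\[
  w \cdot \nabla w = (w \cdot \nu) \pa_\nu w + \sum_j (w \cdot c_j) Z_j w,
  \qquad
  0 = \dv w = \nu \cdot \pa_\nu w + \sum_j c_j \cdot Z_j w .
\]
The second identity gives $\norm{\pa_\nu (w \cdot \nu)}_2 \lesssim \norm{w}_3$,
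and hence $\norm{w \cdot \nu}_{2,1} \lesssim \norm{w}_3$ by \eqref{e:Split}. Now
apply \eqref{e:Product}, in the weaker form
$\norm{gh}_2 \lesssim \norm{g}_{2,1} \norm{h}_2$, to each term of the first
identity.
\end{proof}

\section{Uniform convergence}\label{S:Uniform}

\subsection{The initial velocity}
Because $u_0$ need not satisfy \eqref{e:BC}, we approximate it by data that do.
For small $\delta > 0$, \eqref{e:Coercive} and the Lax-Milgram theorem give
$v_\delta \in V$ with
\[
  (v_\delta - u_0, \varphi) + \delta \fa(v_\delta, \varphi) = 0
  \quad \text{for all } \varphi \in V .
\]
By \eqref{e:Form} and repeated use of Lemma \ref{L:Elliptic}, we have
$v_\delta \in V^5$ and $v_\delta - u_0 + \delta A v_\delta = 0$. Pair this
equation with $v_\delta - u_0$ in $\ip{\cdot,\cdot}_3$ and apply
\eqref{e:Viscous}. For $x = \delta^{-3/4} \norm{v_\delta - u_0}_3$ and
$y = \delta^{-1/4} \norm{v_\delta - u_0}_{3,1}$, the result is
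$x^2 + y^2 \lesssim \delta^{1/2} xy + (xy)^{1/2}$. Hence, for small $\delta$,
\begin{equation}\label{e:Data}
  \norm{v_\delta - u_0}_3 \lesssim \delta^{\frac34}, \qquad
  \norm{v_\delta - u_0}_{3,1} \lesssim \delta^{\frac14}.
\end{equation}

Fix such a $\delta \le \eps$, and let $u$ be the solution of Theorem
\ref{T:Local} with $u(0) = v_\delta$. We work on the interval
$\mathcal{J} = [0,T] \cap [0,T^*)$. None of the constants below depends on
$\delta$ or $T^*$.

\subsection{Error analysis}
The difference $w = u - u^0$ solves
\begin{equation}\label{e:w}
  \pa_t w + \eps Au + P(u^0 \cdot \nabla w + w \cdot \nabla u^0)
  = - P(w \cdot \nabla w).
\end{equation}
For $k = 2, 3$, we scale its norms by their expected sizes:
\[
  x_k = \eps^{-\frac34} \ip{w,w}_k^{\frac12}, \qquad
  y_k = \eps^{-\frac14} \norm{w}_{k,1}.
\]
The functions $x_2$, $x_3$, and $y_2$ are continuous on $\mathcal{J}$, and
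$x_k(0) \lesssim 1$ by \eqref{e:Data}. For $t > 0$, pair \eqref{e:w} with $w$ in
$\ip{\cdot,\cdot}_k$ and divide by $\eps^{3/2}$. Lemmas \ref{L:Linear} and
\ref{L:Lie}(3) give
\[
  (x_k^2)' + c y_k^2 \le C \Big( x_k^2 + \eps^{\frac12} x_k y_k
  + (x_k y_k)^{\frac12}
  + \eps^{-\frac34} \norm{w \cdot \nabla w}_k \, x_k \Big).
\]
By Lemma \ref{L:Nonlinear}, the last term is at most a constant times
\[
  \eps^{\frac14} x_3 x_2 y_2 \quad \text{if } k = 2, \qquad\quad
  (x_2 y_2)^{\frac12} x_3 y_3 + y_2 x_3^{\frac32} y_3^{\frac12}
  \quad \text{if } k = 3 .
\]
We absorb $y_k$ by Young's inequality. When $k = 3$, the two terms just
displayed leave $C (x_2 y_2 + y_2^{4/3}) x_3^2$. Thus,
\begin{align}
  (x_2^2)' + c y_2^2 &\le C + C \big( 1 + \eps^{\frac12} x_3^2 \big) x_2^2,
    \label{e:ODE2} \\
  (x_3^2)' + c y_3^2 &\le C + C \big( 1 + x_2^2 + y_2^2 \big) x_3^2 .
    \label{e:ODE3}
\end{align}

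Suppose that $\eps^{1/2} x_3^2 \le 1$ on $[0,t_1] \subset \mathcal{J}$.
Gronwall's inequality applied to \eqref{e:ODE2} bounds
$\sup_{[0,t_1]} x_2^2 + \int_0^{t_1} y_2^2$ by a constant. Applied next to
\eqref{e:ODE3}, it gives $x_3^2 \le C_1$ on $[0,t_1]$. Here $C_1$ is independent
of $t_1$, $\eps$, and $\delta$, and we may take $C_1 \ge 1$ so large that
$x_3(0)^2 \le C_1$ always holds.

Let $\eps \le \eps_0 := (2C_1)^{-2}$. Then $\eps^{1/2} x_3^2$ is at most
$\frac12$ initially, and it stays at most $\frac12$ for as long as it is at most
$1$. By continuity, it never reaches $1$. We conclude that
\begin{equation}\label{e:Conormal}
  \sup_{\mathcal{J}} \norm{w}_3 \lesssim \eps^{\frac34}, \qquad
  \int_{\mathcal{J}} y_2^2 \lesssim 1 .
\end{equation}

\subsection{The normal derivative}\label{S:Normal}
So far $\nabla w$ is controlled only in the mean over time. To improve this,
multiply \eqref{e:w} by $\pa_t w \in V$ and use \eqref{e:Form}:
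\[
  \norm{\pa_t w}^2 + \eps (Bu, B \pa_t w) = -(G, \pa_t w), \qquad
  G = u^0 \cdot \nabla w + w \cdot \nabla u^0 + w \cdot \nabla w + \eps Ru .
\]
Since $u^0$ is tangent to $\Gamma$, \eqref{e:NL2} and \eqref{e:Conormal} give
\[
  \norm{G} \lesssim \norm{w}_1 + \norm{w}_3 \norm{w}_{2,1}
  + \eps (1 + \norm{w}_{2,1}) \lesssim \eps^{\frac34} (1 + y_2).
\]
Therefore
$(Bu, B \pa_t w) \le \norm{G}^2/(4\eps) \le C \eps^{1/2} (1 + y_2^2)$.

Set $E = \frac12 \norm{Bw}^2 + (Bu^0, Bw)$. The bound \eqref{e:Key} remains true
with $Bv$ in place of $\curl v$, so
\[
  E' = (Bu, B \pa_t w) + (B \pa_t u^0, Bw)
  \le C \eps^{\frac12} (1 + y_2^2)
  + C \norm{w}^{\frac12} \norm{w}_{H^1}^{\frac12}
  \le C \eps^{\frac12} (1 + y_2^2).
\]
Also $E(0) \le C \eps^{1/2}$, by \eqref{e:Key} and \eqref{e:Data}. Integrating
and using \eqref{e:Conormal}, we get $E \le C \eps^{1/2}$ on $\mathcal{J}$. Then
\eqref{e:Coercive} and \eqref{e:Key} give
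\[
  \norm{w}_{H^1}^2 \lesssim \norm{Bw}^2 + \norm{w}^2
  = 2E - 2 (Bu^0, Bw) + \norm{w}^2
  \lesssim \eps^{\frac12} + \eps^{\frac38} \norm{w}_{H^1}^{\frac12},
\]
and so
\begin{equation}\label{e:H1}
  \sup_{\mathcal{J}} \norm{w}_{H^1} \lesssim \eps^{\frac14}.
\end{equation}

\subsection{Proof of convergence}
We combine \eqref{e:Conormal} and \eqref{e:H1} with \eqref{e:Agmon}, and with
the embedding of $H^2(\Omega)$ in $L^\infty(\Omega)$. On $\mathcal{J}$,
\begin{equation}\label{e:Final}
  \norm{w}_{L^\infty} \lesssim \norm{w}_3^{\frac12} \norm{w}_{H^1}^{\frac12}
    \lesssim \eps^{\frac12},
  \qquad
  \norm{\rho^2 w}_{L^\infty} \lesssim \norm{\rho^2 w}_{H^2}
    \lesssim \norm{w}_2 \lesssim \eps^{\frac34}.
\end{equation}
In particular $\norm{u}_{L^\infty} \lesssim 1$. Theorem \ref{T:Local} then forces
$T^* > T$, so that $\mathcal{J} = [0,T]$.

Now let $u^\eps$ be any weak solution, and take $v = u$ in \eqref{e:Relative}.
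The last two terms there cancel. The first satisfies
$|(z \cdot \nabla u, z)| = |(z \cdot \nabla z, u)|
\lesssim \norm{z} \norm{z}_{H^1}$. By \eqref{e:Coercive}, Gronwall's inequality,
and \eqref{e:Data},
\[
  \sup_{[0,T]} \norm{u^\eps - u} \lesssim e^{C/\eps} \delta^{\frac34}.
\]
Let $\delta \to 0$ with $\eps$ fixed. Every weak solution is the limit of the
same family, so there is only one. For each $t$, a subsequence converges almost
everywhere, so $u^\eps - u^0$ inherits both bounds in \eqref{e:Final}. As $\rho$
is bounded below on $\Omega \setminus \Gamma_a$, this is \eqref{e:Uniform}.
Theorem \ref{T:Main} is proved. \qed

\begin{remark}
For small $T$, one may take $\eps_0 = 1$. Indeed, while $x_3 \le 1$, the
inequalities \eqref{e:ODE2} and \eqref{e:ODE3} give
$x_3(t)^2 \lesssim x_3(0)^2 + t$, and $x_3(0) \to 0$ as $\delta \to 0$.
\end{remark}

\appendix

\section{Two anisotropic inequalities}\label{A:Agmon}

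\begin{lemma}
For $g \in H^3(\Omega)$ and $h \in H^2(\Omega)$,
\begin{align}
  \norm{g}_{L^\infty} &\lesssim \norm{g}_3^{\frac12} \norm{g}_{H^1}^{\frac12},
    \label{e:Agmon} \\
  \norm{gh}_2 &\lesssim \norm{g}_2^{\frac12} \norm{g}_{2,1}^{\frac12}
    \norm{h}_2 . \label{e:Product}
\end{align}
\end{lemma}

\begin{proof}
We may assume $g$ and $h$ are smooth. Take finitely many cutoff functions $\chi$
whose squares sum to $1$ on $\overline{\Omega}$. Choose each to be supported in a
chart $(\xi, s) \in \R^2 \times [0,\infty)$ in which $\Gamma$, if present, is
$\{s = 0\}$. Let $\tilde g = \chi g$ in such a chart. The fields $\pa_{\xi_1}$
and $\pa_{\xi_2}$ are tangent to $\Gamma$, so for $i, j \le 3$,
\[
  \norm{\tilde g}_{L^2_s H^i_\xi} \lesssim \norm{g}_i, \qquad
  \norm{\pa_s \tilde g}_{L^2_s H^j_\xi} \lesssim \norm{g}_{j,1}.
\]
Write $\norm{\tilde g(s)}^2_{H^{(i+j)/2}(\R^2)}$ as the integral of its
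derivative in $s$. Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{e:Slices}
  \sup_{s \ge 0} \norm{\tilde g(s)}_{H^{(i+j)/2}(\R^2)}^2
  \le 2 \norm{\tilde g}_{L^2_s H^i_\xi} \norm{\pa_s \tilde g}_{L^2_s H^j_\xi}
  \lesssim \norm{g}_i \norm{g}_{j,1}.
\end{equation}
The choice $(i,j) = (3,0)$ proves \eqref{e:Agmon}, because
$H^{3/2}(\R^2) \subset L^\infty(\R^2)$.

In the plane, multiplication maps $H^i \times H^{2-i}$ into $L^2$ for
$i = 0, 1, 2$. Use this for each $s$, integrate in $s$, and apply
\eqref{e:Slices} with $j = i$. Summing over the charts, we get
\[
  \norm{gh} \lesssim \norm{g}_i^{\frac12} \norm{g}_{i,1}^{\frac12}
  \norm{h}_{2-i}.
\]
Apply this to $Z^I g$ and $Z^J h$, for $|I| + |J| \le 2$, with $i = 2 - |I|$.
Leibniz's rule then gives \eqref{e:Product}.
\end{proof}

\section{Some lemmas at fixed viscosity}\label{A:Lemmas}

\noindent The first lemma is quoted from \cite[Corollary 2.15]{ABDG}.

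\begin{lemma}\label{L:DivCurl}
Let $\Gamma$ be of class $C^{r+1,1}$, with $r \ge 0$. Suppose that $v \in L^2$,
that $\dv v$ and $\curl v$ lie in $H^r$, and that either $v \cdot \n = 0$ or
$v \times \n = 0$ on $\Gamma$. Then $v \in H^{r+1}$, and
\[
  \norm{v}_{H^{r+1}} \lesssim \norm{v} + \norm{\dv v}_{H^r}
  + \norm{\curl v}_{H^r}.
\]
\end{lemma}

Since $\curl Pv = \curl v$, it follows that $P$ is bounded on $H^r$ for
$r \le m$.

\begin{lemma}\label{L:Elliptic}
Let $F \in H^s$, with $0 \le s \le 3$. If $v \in V$ and
$(Bv, B\varphi) = (F, \varphi)$ for all $\varphi \in V$, then $v \in V^{s+2}$
and $\norm{v}_{H^{s+2}} \lesssim \norm{F}_{H^s} + \norm{v}_{H^1}$.
\end{lemma}

\begin{proof}
Let $F' = P(F + K^{\intercal} Bv)$. Then $(Bv, \curl \varphi) = (F', \varphi)$
for $\varphi \in V$. Both sides vanish on gradients, so this holds for all
$\varphi \in H^1$. In other words,
\[
  \curl Bv = F', \qquad Bv \times \n = 0, \qquad
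  \text{while} \quad \dv Bv = - \dv (Kv).
\]
Suppose $v \in H^{r+1}$ with $r \le s$. Lemma \ref{L:DivCurl} gives first
$Bv \in H^{r+1}$ and then $v \in H^{r+2}$, with the corresponding bounds. Induct
on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Local}]
We use the basic existence theorem for semilinear parabolic equations
\cite[Sections 3.3 and 3.4]{Henry}, \cite[Section 7.1]{Lunardi}. Let $\Lambda$
be a positive definite self-adjoint operator on a Hilbert space $X$, with domain
$X_1$, and let $X_{1/2}$ be the domain of its square root. Let
$N \colon [0,\infty) \times X_{1/2} \to X$ be smooth, and Lipschitz on bounded
sets. Then for $v_0 \in X_1$, the problem $u' + \Lambda u = N(t,u)$,
$u(0) = v_0$, has a maximal solution in
\[
  C([0,T^*);X_1) \cap C^1([0,T^*);X) \cap C^\infty((0,T^*);X_{1/2}),
\]
and this solution is unbounded in $X_{1/2}$ if $T^* < \infty$.

By \eqref{e:Coercive}, the form $\eps (v,\varphi) + \eps (Bv, B\varphi)$ on $V$
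defines a positive definite self-adjoint operator $\Lambda$ on $H$. Let $X$ be
$V$, with this form as its inner product, and restrict $\Lambda$ to $X$. Lemma
\ref{L:Elliptic} and \eqref{e:Green} show that $X_{1/2} = V^2$ and $X_1 = V^3$.
By \eqref{e:Form}, our equation has the required form with
\[
  N(t,u) = P(f - u \cdot \nabla u - \eps Ru) + \eps u .
\]
This map is quadratic in $u$ and continuous from $H^r$ to $H^{r-1}$ for
$2 \le r \le 4$, so the theorem applies. Using Lemma \ref{L:Elliptic} three
times in $\Lambda u = N - u'$ gives $u \in C^\infty((0,T^*);V^5)$.

Finally, suppose $T^* < \infty$ and $\norm{u}_{L^\infty}$ is bounded. The
Gagliardo-Nirenberg inequality gives
$\norm{u \cdot \nabla u}_{H^1} \lesssim \norm{u}_{L^\infty} \norm{u}_{H^2}$. By
Duhamel's formula, there is then a constant $M$ with
\[
  \norm{u(t)}_{H^2} \le M + M \int_0^t (t-s)^{-\frac12} \norm{u(s)}_{H^2} \, ds,
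  \qquad t < T^* .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} bounds $u$ in
$X_{1/2}$, which is a contradiction.
\end{proof}

\end{document}
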